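\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}

\title{A Probabilistic Shortcut to the\\ Hoare--Rahman Bivariate Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hoare and Rahman that the transition
kernel of bivariate cumulative Bernoulli trials is diagonalized by orthogonal
polynomials defined through a fourfold hypergeometric series. When both of its
arguments are averaged over trinomial distributions, the spectral resolution
for $N$ dice becomes the $N$th power of that for one die. This one calculation
gives the eigenvalue equation, the orthogonality, the norms and the
completeness together, and it includes the degenerate case.
\end{abstract}

\noindent{\it Mathematics Subject Classification:} 33C45; 60J10

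\section{Introduction}\label{section1}

In 2008 Hoare and Rahman \cite{HR} extended their `Cumulative Bernoulli
Trials' \cite{HR83} to two kinds of success, and solved the eigenvalue problem
of the resulting Markov chain. They found the eigenfunctions, now called Rahman
polynomials, as limits of $9-j$ symbols, which also supplied the orthogonality.
They then verified the eigenvalue equation by a long sequence of hypergeometric
transformations. Shorter proofs have since been obtained by identifying the
polynomials with the coefficients of a generating function of Griffiths
\cite{G71}; see \cite{DG,M,S}.

In this paper we shall need only one property of the polynomials, namely their
mean value under an arbitrary trinomial distribution, and this can be read off
the defining series term by term. Since the chain carries trinomial
distributions into trinomial distributions, the whole theorem then reduces to
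the case of a single die. The proof uses the trinomial theorem and elementary
linear algebra, and no result is taken from the papers cited. Its debts to
them are described in Section~\ref{section7}.

\medskip
{\bf The statistical model.}
Each of $N$ dice shows one of the colours $0$ (`blank'), $1$ (`black') or $2$
(`red'). The `score' $x=(x_1,x_2)$ counts the black and the red dice, so that
$x_1,x_2\ge0$ and $x_1+x_2\le N$. If the colours are drawn independently from
$p=(p_0,p_1,p_2)$, the score has the trinomial distribution
\begin{equation}
b_N(x;p)=\binom{N}{x_1,x_2}p_0^{N-x_1-x_2}p_1^{x_1}p_2^{x_2},\qquad
\binom{N}{x_1,x_2}=\frac{N!}{x_1!\,x_2!\,(N-x_1-x_2)!}.\label{1.1}
\end{equation}
Fix $0<\alpha_1,\alpha_2<1$, put $\alpha_0=0$, and let
$\beta=(\beta_0,\beta_1,\beta_2)$ be a probability vector with positive
entries. A move of the chain has two steps.

{\bf Step 1.} Each die, independently, is `saved' with probability $\alpha_a$,
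where $a$ is its colour.

{\bf Step 2.} The dice not saved are thrown, and take independent new colours
drawn from $\beta$.

Summing over the numbers $0\le k_a\le\min(x_a,y_a)$ of black and red dice
saved, we obtain the probability of a move from $x$ to $y$:
\begin{equation}
K(y;x)=\sum_{k_1,k_2}b_{N-k_1-k_2}(y-k;\beta)
\prod_{a=1}^{2}\binom{x_a}{k_a}\alpha_a^{k_a}(1-\alpha_a)^{x_a-k_a}.\label{1.2}
\end{equation}
This is the kernel of \cite[(1.2)]{HR}, whose eigenvalues and eigenfunctions
are to be found. A single die passes from colour $a$ to colour $c$ with
probability
\begin{equation}
M_{ac}=\alpha_a\delta_{ac}+(1-\alpha_a)\beta_c,\qquad a,c=0,1,2.\label{1.3}
\end{equation}

\section{Orthogonal polynomials in two discrete variables}\label{section2}

Write $(z)_k=z(z+1)\cdots(z+k-1)$. For $m,n\ge0$ with $m+n\le N$, let
\begin{equation}
P_{m,n}(x)=\sum_{i+j\le m}\ \sum_{k+\ell\le n}
\frac{(-m)_{i+j}(-n)_{k+\ell}(-x_1)_{i+k}(-x_2)_{j+\ell}}
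{i!\,j!\,k!\,\ell!\,(-N)_{i+j+k+\ell}}\,
t^iu^jv^kw^\ell\,\varepsilon^{n-k-\ell}.\label{2.1}
\end{equation}
For $\varepsilon=1$ these are the polynomials of \cite[(2.28)]{HR}. We also
allow $\varepsilon=0$, with $0^0=1$, in order to have a complete system when
$\alpha_1=\alpha_2$. It is convenient to collect the parameters in the column
vectors
\begin{equation}
\one=(1,1,1)^T,\qquad f=(1,\,1-t,\,1-u)^T,\qquad
g=(\varepsilon,\,\varepsilon-v,\,\varepsilon-w)^T.\label{2.2}
\end{equation}

The parameters that belong to the chain are as follows. Let $\lambda<\mu$ be
the roots of
\begin{equation}
\chi(z)=z^2-\{\alpha_1(1-\beta_1)+\alpha_2(1-\beta_2)\}z
+\alpha_1\alpha_2\beta_0,\label{2.3}
\end{equation}
whose discriminant is
$\{\alpha_1(1-\beta_1)-\alpha_2(1-\beta_2)\}^2
+4\alpha_1\alpha_2\beta_1\beta_2>0$, and put
\begin{equation}
t=\frac{\alpha_1(1-\lambda)}{\alpha_1-\lambda},\qquad
u=\frac{\alpha_2(1-\lambda)}{\alpha_2-\lambda}.\label{2.4}
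\end{equation}
If $\alpha_1\ne\alpha_2$, take $\varepsilon=1$ and define $v$, $w$ by the same
formulas with $\mu$ in place of $\lambda$. If $\alpha_1=\alpha_2$, take
$\varepsilon=0$, $v=-\beta_2$, $w=\beta_1$. We shall see that no denominator
vanishes. Finally, define a probability vector $\eta$ and an inner product on
$\mathbb R^3$ by
\begin{equation}
\eta_a=\frac{\beta_a}{D(1-\alpha_a)},\qquad
D=\sum_{a=0}^2\frac{\beta_a}{1-\alpha_a},\qquad
\langle\phi,\psi\rangle=\sum_{a=0}^2\eta_a\phi_a\psi_a,\label{2.5}
\end{equation}
and let $h_{m,n}=\binom{N}{m,n}\langle f,f\rangle^{-m}\langle g,g\rangle^{-n}$.

\medskip
{\bf Theorem.} {\it The functions $\Psi_{m,n}(x)=b_N(x;\eta)P_{m,n}(x)$,
$m+n\le N$, form a basis of the functions of the score, and
\begin{gather}
\sum_xK(y;x)\Psi_{m,n}(x)=\lambda^m\mu^n\,\Psi_{m,n}(y),\label{2.6}\\
\sum_xb_N(x;\eta)P_{m,n}(x)P_{m',n'}(x)
=\delta_{m,m'}\delta_{n,n'}/h_{m,n}.\label{2.7}
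\end{gather}
For $r=0,1,2,\dots$ the kernel of $r$ moves has the spectral resolution}
\begin{equation}
\frac{K^r(y;x)}{b_N(y;\eta)}
=\sum_{m+n\le N}h_{m,n}(\lambda^m\mu^n)^rP_{m,n}(x)P_{m,n}(y).\label{2.8}
\end{equation}

Section~\ref{section3} contains three facts about trinomial averages. In
Section~\ref{section4} we deduce the theorem from them, provided that $f$ and
$g$ are eigenvectors of $M$. That condition is checked in
Sections~\ref{section5} and~\ref{section6}.

\section{Averages over the trinomial distribution}\label{section3}

From now on $p$ and $q$ are arbitrary probability row vectors with three
positive entries.

First, {\it a function $F$ of the score is determined by its averages}
$\sum_xb_N(x;p)F(x)$. Indeed, on division by $p_0^N$ the average becomes a
polynomial in the free positive variables $p_1/p_0$, $p_2/p_0$, with
coefficients $\binom{N}{x_1,x_2}F(x)$. The same holds for a function of two
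scores, as we see by treating one score at a time.

Secondly, {\it the average of $P_{m,n}$ is a product of powers}. Summing
\[
(-x_1)_i(-x_2)_j\,b_N(x;p)
=(-N)_{i+j}\,p_1^ip_2^j\,b_{N-i-j}\big(x-(i,j);p\big)
\]
over $x_1\ge i$, $x_2\ge j$ gives the familiar fact that $(-x_1)_i(-x_2)_j$
has average $(-N)_{i+j}p_1^ip_2^j$. Averaging \eqref{2.1} therefore cancels
the denominator $(-N)_{i+j+k+\ell}$, and the series falls apart into two
trinomial expansions:
\begin{align}
\sum_xb_N(x;p)P_{m,n}(x)
&=\sum_{i+j\le m}\frac{(-m)_{i+j}}{i!\,j!}(tp_1)^i(up_2)^j
\sum_{k+\ell\le n}\frac{(-n)_{k+\ell}}{k!\,\ell!}(vp_1)^k(wp_2)^\ell
\varepsilon^{n-k-\ell}\nonumber\\
&=(1-tp_1-up_2)^m(\varepsilon-vp_1-wp_2)^n=(pf)^m(pg)^n.\label{3.1}
\end{align}
This holds for all values of $t,u,v,w,\varepsilon$.

Thirdly, {\it the chain carries trinomials into trinomials}. Colour the dice
independently according to $p$. Steps 1 and 2 treat each die separately, so
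after $r$ moves the colours are still independent, each with distribution
$pM^r$. Hence
\begin{equation}
\sum_xK^r(y;x)\,b_N(x;p)=b_N(y;pM^r).\label{3.2}
\end{equation}

\section{Eigenvalues and eigenfunctions of $K(y;x)$}\label{section4}

We have $M\one=\one$. Suppose for the present that
\begin{equation}
Mf=\lambda f,\qquad Mg=\mu g,\qquad\lambda<\mu<1.\label{4.1}
\end{equation}
Since $\eta_aM_{ac}=\eta_a\alpha_a\delta_{ac}+\beta_a\beta_c/D$ is symmetric,
$M$ is self-adjoint for the inner product \eqref{2.5}, and so $\one,f,g$ is an
orthogonal basis of $\mathbb R^3$. The column $q/\eta$ with entries
$q_a/\eta_a$ satisfies $\langle q/\eta,\phi\rangle=q\phi$ for every $\phi$.
Expanding it in this basis and applying $pM^r$, we get
\begin{equation}
pM^r(q/\eta)=1+\lambda^r\frac{(pf)(qf)}{\langle f,f\rangle}
+\mu^r\frac{(pg)(qg)}{\langle g,g\rangle}.\label{4.2}
\end{equation}

Now multiply each side of \eqref{2.8} by $b_N(x;p)\,b_N(y;q)$ and sum over $x$
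and $y$. By \eqref{3.2} and the trinomial theorem the left side gives
\[
\sum_y\frac{b_N(y;pM^r)\,b_N(y;q)}{b_N(y;\eta)}=\big\{pM^r(q/\eta)\big\}^N,
\]
while by \eqref{3.1} the right side gives
\[
\sum_{m+n\le N}\binom{N}{m,n}
\left\{\lambda^r\frac{(pf)(qf)}{\langle f,f\rangle}\right\}^m
\left\{\mu^r\frac{(pg)(qg)}{\langle g,g\rangle}\right\}^n.
\]
These are the $N$th powers of the two sides of \eqref{4.2}. Thus the two sides
of \eqref{2.8} have the same averages, and \eqref{2.8} is proved.

The other assertions are its cases $r=0$ and $r=1$. Let $P$ and $\Psi$ be the
square matrices with columns $P_{m,n}$ and $\Psi_{m,n}$, and let $H$ and
$\Lambda$ be diagonal, with entries $h_{m,n}$ and $\lambda^m\mu^n$. Then
\eqref{2.8} reads
\begin{equation}
K^r=\Psi\Lambda^rHP^T.\label{4.3}
\end{equation}
For $r=0$ this says that $\Psi$ is invertible, with inverse $HP^T$. So its
columns form a basis, and $P^T\Psi=H^{-1}$, which is \eqref{2.7}. For $r=1$ it
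then says that $K=\Psi\Lambda\Psi^{-1}$, which is \eqref{2.6}. Only
\eqref{4.1} remains to be checked.

\section{One die: the nondegenerate case $\alpha_1\ne\alpha_2$}\label{section5}

By \eqref{1.3}, $(M\phi)_a=\alpha_a\phi_a+(1-\alpha_a)\beta\phi$. So, whether
or not $\alpha_1=\alpha_2$, a vector $(1,1-t,1-u)^T$ is an eigenvector of $M$
with eigenvalue $z$ exactly when
\begin{equation}
z=1-\beta_1t-\beta_2u,\qquad(\alpha_1-z)t=\alpha_1(1-z),\qquad
(\alpha_2-z)u=\alpha_2(1-z).\label{5.1}
\end{equation}
For $z\ne\alpha_1,\alpha_2$ the last two equations are \eqref{2.4} with $z$ in
place of $\lambda$, and the first then becomes
\begin{equation}
0=(1-z)\left\{1-\frac{\alpha_1\beta_1}{\alpha_1-z}
-\frac{\alpha_2\beta_2}{\alpha_2-z}\right\}
=\frac{(1-z)\chi(z)}{(\alpha_1-z)(\alpha_2-z)}.\label{5.2}
\end{equation}
Now $\chi(0)>0$, $\chi(\alpha_1)=\alpha_1\beta_1(\alpha_1-\alpha_2)$ and
$\chi(\alpha_2)=\alpha_2\beta_2(\alpha_2-\alpha_1)$. When
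$\alpha_1\ne\alpha_2$ it follows that
\[
0<\lambda<\min(\alpha_1,\alpha_2)<\mu<\max(\alpha_1,\alpha_2)<1.
\]
Both roots may therefore be used in \eqref{5.2}, and \eqref{4.1} holds.

\section{The degenerate case $\alpha_1=\alpha_2$}\label{section6}

If $\alpha_1=\alpha_2=\alpha$, then $\chi(z)=(z-\alpha\beta_0)(z-\alpha)$, so
that $\lambda=\alpha\beta_0<\mu=\alpha<1$. Since $\lambda\ne\alpha$, equations
\eqref{5.1} and \eqref{5.2} still give $Mf=\lambda f$, now with
\begin{equation}
t=u=\frac{1-\alpha\beta_0}{\beta_1+\beta_2}.\label{6.1}
\end{equation}
The vector $g=(0,\beta_2,-\beta_1)^T$ has $\beta g=0$, and hence
$Mg=\alpha g$. This proves \eqref{4.1} and completes the proof of the theorem.

\medskip
{\bf Example.} For poker dice with
$\alpha_1=\alpha_2=\beta_1=\beta_2=1/6$ we find $\eta=(5/8,3/16,3/16)$ and
$t=u=8/3$. The eigenvalues are $9^{-m}6^{-n}$, $m+n\le N$.

\section{Concluding remarks and acknowledgements}\label{section7}

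{\bf The original statement.}
In \cite[(4.23), (4.24)]{HR} the eigenvalue equation is asserted, with
$\varepsilon=1$ and eigenvalue
\begin{equation}
(1-\beta_1t-\beta_2u)^m(1-\beta_1v-\beta_2w)^n,\label{7.1}
\end{equation}
whenever each of the pairs $(t,u)$, $(v,w)$ solves \eqref{5.1} for some $z$.
The pairs may coincide. All such choices are covered by the theorem. The
eigenvalues of $M$ are simple, so each pair corresponds to one of our vectors
$\one,f,g$. By \eqref{3.1} the series then has the same averages as one of our
$P_{m',n'}$, hence equals it, and $\lambda^{m'}\mu^{n'}$ is \eqref{7.1}.

In particular, for $\alpha_1=\alpha_2$ Hoare and Rahman take $t=u=v=w$, with
the value \eqref{6.1}. Their polynomial, our $P_{m+n,0}$, and
${}_2F_1(-m-n,-x_1-x_2;-N;t)$ all have the average $\{1-t(p_1+p_2)\}^{m+n}$,
the last because $(-x_1-x_2)_k$ has average $(-N)_k(p_1+p_2)^k$. This proves
their reduction formula \cite[(6.5)]{HR}. It yields only $N+1$ independent
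eigenfunctions, which is why we admitted $\varepsilon=0$.

Formula \eqref{7.1} is correct, but its evaluations in
\cite[(5.14), (6.3)]{HR} as $\mu^{m+n}$ and $\alpha^{m+n}$ should read
$\lambda^m\mu^n$ and $(\alpha\beta_0)^{m+n}$. The first of these corrected
values is also in \cite{S}.

\medskip
{\bf The four-parameter family.}
We have had no need of the limit of the $9-j$ symbols, and do not rederive it.
The orthogonality relation which it supplies in \cite{HR} is contained in
Section~\ref{section4}. For when $r=0$ the argument does not involve $M$, and
proves \eqref{2.7} for any positive probability vector $\eta$ and any
orthogonal basis of the form \eqref{2.2}.

To make this explicit, let $\rho_1,\dots,\rho_4>0$ be the parameters called
$p_1,\dots,p_4$ in \cite{HR}, and let $\sigma$ be their sum. Put
$\rho_{ij}=\rho_i+\rho_j$, $\Pi=\rho_{12}\rho_{13}\rho_{24}\rho_{34}$ and
$d=\rho_1\rho_4-\rho_2\rho_3\ne0$. The parameters and the two probability
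vectors of \cite[(2.20)--(2.29)]{HR} are given by
\begin{gather*}
f=\Big(1,\frac{d}{\rho_1\sigma},\frac{-d}{\rho_3\sigma}\Big)^T,\qquad
g=\Big(1,\frac{-d}{\rho_2\sigma},\frac{d}{\rho_4\sigma}\Big)^T,\\
\Pi\eta=(d^2,\ \rho_1\rho_2\rho_{34}\sigma,\ \rho_3\rho_4\rho_{12}\sigma),\qquad
\Pi\bar\eta=(d^2,\ \rho_1\rho_3\rho_{24}\sigma,\ \rho_2\rho_4\rho_{13}\sigma).
\end{gather*}
The vectors $\one,f,g$ are orthogonal, because
$d=\rho_4\rho_{12}-\rho_2\rho_{34}=\rho_1\rho_{34}-\rho_3\rho_{12}$ and
$\sigma=\rho_{12}+\rho_{34}$. Similarly
$d=\rho_4\rho_{13}-\rho_3\rho_{24}=\rho_1\rho_{24}-\rho_2\rho_{13}$ gives
$\bar\eta_0\one+\bar\eta_1f+\bar\eta_2g=(1,0,0)^T$, whence
$\bar\eta_1\langle f,f\rangle=\bar\eta_2\langle g,g\rangle=\eta_0$. So
\eqref{2.7} holds with $h_{m,n}=\eta_0^{-N}b_N((m,n);\bar\eta)$, which is the
orthonormality of the functions in \cite[(2.24)]{HR}.

\medskip
{\bf Earlier proofs.}
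The separate ingredients of our argument are known. The polynomials go back to
Griffiths \cite{G71}. That a function is determined by its averages is the
classical completeness of the multinomial family. Formula \eqref{3.1} is the
dual generating function of \cite{G16}, where it is derived from Griffiths'
generating function. Gr\"unbaum and Rahman \cite[(3.1)]{GR} record it for the
series itself and use it to find necessary conditions for orthogonality, but
they prove orthogonality and the eigenvalue equation by integral
representations. The view of such a chain as the score of independent
particles, and expansions of the type \eqref{2.8}, belong to the theory of
composition chains of Zhou and Lange \cite{ZL} and of Diaconis and Griffiths
\cite{DG}. The latter paper covers the present chain, allows any orthogonal
basis for one die, and is the work closest to ours. Griffiths \cite{G16} also
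transforms a bilinear sum in both variables, in order to derive a recurrence
for polynomials already known to be orthogonal.

What we have added is the observation that \eqref{3.1}, taken straight from the
series, settles everything at once. The shortest earlier route known to us has
four stages:
\begin{enumerate}
\item[(i)] the series is identified with the coefficients of
$\prod_{a=0}^2(1+f_az_1+g_az_2)^{x_a}$, where $x_0=N-x_1-x_2$, by re-expanding
this product in powers of $1+z_1+z_2$ and extracting a coefficient
(\cite{MT}; see \cite[Section~3]{M} or \cite[Proposition~1]{DG});
\item[(ii)] the orthogonality and the norms are found by multiplying two such
generating functions \cite{G71,M};
\item[(iii)] the polynomials are shown to be eigenfunctions of the transposed
kernel, either by symmetrizing the eigenfunctions of the chain of labelled
dice \cite{DG} or by summing the generating function against \eqref{1.2}
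\cite{S};
\item[(iv)] detailed balance, or stage (ii), converts this into \eqref{2.6}.
\end{enumerate}
Here the identification (i) is never made, its place being taken by the
termwise cancellation in \eqref{3.1}. Stages (ii)--(iv) are replaced by raising
the identity \eqref{4.2} to the $N$th power.

\end{document}
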